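# The lower-tail rate function for continuous greedy paths and animals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_\ell$ be the largest mass that a path or an animal of length $\ell$ can gather from a marked Poisson process in $\mathbb R^d$, $d\ge2$. Verges proved that lower deviations of $X_\ell/\ell$ have probability at most $e^{-c\ell^d}$, and asked whether a rate function exists at this speed. We prove that it does, for paths and for all penalized animals, with one or two anchors. The rate function is continuous and is given by a variational formula. Its existence requires no moment assumption on large masses. We also remove the first-moment assumption on small masses from Verges's upper-tail theorem.

## 1. Introduction

### 1.1 The models

Fix $d\ge2$ and a nonzero locally finite measure $\nu$ on $(0,\infty)$. Let $\omega$ be a Poisson process of intensity $\mathrm{Leb}\otimes\nu$, viewed as a set of *atoms* in $\mathbb R^d$ carrying masses. Write $m(S)$ for the mass in $S$, and $B(x,t)$ for a closed ball. For $|x-y|\le t$, we define $(x,y,t)$-*competitors* and their *scores* as in [V1].

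* **Paths.** A competitor is a polygonal path from $x$ to $y$ of length at most $t$. Its score is the mass of its vertex set.
* **Animals with penalty $q\in[0,\infty]$.** A competitor is either empty, with score $0$, or a finite connected graph with vertex set $S\subset\mathbb R^d$ and total edge length at most $t-\operatorname{dist}(x,S)-\operatorname{dist}(y,S)$. Its score is $m(S)-q\,\#\{v\in S:v\text{ is not an atom}\}$.

Let $G(x,y,t)$ be the supremum of the scores. We study
$$X_\ell=\sup_{|y|\le \ell} G(0,y,\ell)\quad\text{(one anchor)},\qquad X_\ell=G(0,\ell z,\ell)\quad\text{(two anchors)},$$
where $z$ is fixed and $\beta:=|z|<1$. With one anchor we set $z=0$ and $\beta=0$.

For $a\in(0,\infty]$, let $A_a(x,t)$ be the largest mass of a connected graph containing $x$ and of length at most $t$, counting only atoms of mass at most $a$. Put
$$b(a)=\sup_{t>0}\mathbb E A_a(0,t)/t .$$

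### 1.2 Previous results

Under Martin's condition
$$\int_0^\infty\nu([t,\infty))^{1/d}\,dt<\infty,\tag{M}$$
Gouéré and Marchand [GM] proved linear growth. Precisely, $b(a)\le C_d\int_0^a\nu([t,\infty))^{1/d}dt$; see [V1, Theorem 1.4]. Verges [V2] proved that $X_\ell/\ell\to\mathbf G(\beta)$ almost surely, where $\mathbf G$ is deterministic and continuous.

Baslingker, Spivak and Virág recently found the sharp criterion for linear growth on the lattice. Their estimate for the Poisson model [BSV, Theorem 3 and the remark on higher dimensions] gives
$$b(a)\le C_d\Big(\int_0^a\nu((t,\infty))^{\frac2{d+1}}\,t^{\frac{d-1}{d+1}}\,dt\Big)^{\frac{d+1}{2d}}.$$

The best previous lower-tail result known to me is [V1, Theorem 1.5]. Under (M), with one anchor or with $0<\beta<1$,
$$\liminf_{\ell\to\infty}-\ell^{-d}\log\mathbb P(X_\ell\le\zeta\ell)>0\qquad\text{for }\zeta<\mathbf G(\beta).$$
Existence of the limit is posed as an open problem in [V1, §1.5].

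### 1.3 New results

Our hypothesis is
$$b(\infty)<\infty\qquad\text{and}\qquad \lim_{a\downarrow0}b(a)=0.\tag{H}$$
It holds under (M), and more generally when the integral of [BSV] is finite for $a=\infty$. It implies $\nu((a,\infty))<\infty$ for all $a>0$, but allows $\nu$ to be infinite.

**Theorem 1.** *Assume (H). In each model, with one or two anchors, the limit*
$$I(\zeta)=\lim_{\ell\to\infty}-\ell^{-d}\log\mathbb P(X_\ell\le\zeta\ell)$$
*exists and is finite for every $\zeta>0$. Moreover:*

1. *$I$ is given by the variational formula (2) below.*
2. *$I$ is continuous on $(0,\infty)$ and strictly decreasing on $\{I>0\}$.*
3. *Under (M), $I(\zeta)>0$ if and only if $\zeta<\mathbf G(\beta)$.*

This answers the question of [V1]. The remaining values $\zeta\le0$ in that question are trivial: $X_\ell\ge0$, and with one anchor $X_\ell=0$ exactly when $B(0,\ell)$ has no atom.

**Corollary 2.** *The limit $I$ exists, and is finite and continuous on $(0,\infty)$, whenever $\nu((1,\infty))<\infty$ and $b(a)\to0$ as $a\downarrow 0$. In particular this holds for every finite $\nu$.*

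The next result is proved in [V1, Theorem 1.6] under the additional assumption $\int_0^1t\,\nu(dt)<\infty$. Whether that assumption is optimal is also asked in [V1, §1.5]. A short truncation argument removes it.

**Theorem 3.** *Assume (M) and $\int_1^\infty e^{\lambda t}\nu(dt)<\infty$ for some $\lambda>0$. Then*
$$J(\beta,\zeta)=\lim_{\ell\to\infty}-\ell^{-1}\log\mathbb P(X_\ell\ge\zeta\ell)$$
*exists, the one-anchor limit being equal to the two-anchor limit at $\beta=0$. The function $J$ is finite, convex, continuous and nondecreasing on $[0,1)\times(0,\infty)$, and vanishes exactly when $\zeta\le\mathbf G(\beta)$.*

### 1.4 Method

We describe the environment by nearly homogeneous tiles. This idea is due to Basu, Ganguly and Sly [BGS] in first-passage percolation. Rate functions that integrate a local cost appear in [DT] and [V3], and [V1] suggests trying this approach here.

The obstacle is that $G$ has no triangle inequality: two paths cannot both collect the same atom. The proof has three new ingredients.

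* Deleting $O(\ell)$ atoms makes $G$ approximately superadditive, at negligible cost (Section 4).
* Averaging $G$ over the length variable gives Lipschitz functions whose derivatives describe the tiles (Section 5).
* Inserting thin walls of low reward gives continuity of the rate function (Section 6).

We use the Harris inequality for decreasing events and the multivariate Mecke equation [LP, Theorems 20.4 and 4.4]. Hypothesis (H) is in force in Sections 2–6.

## 2. The variational problem

The variable $G(x,y,t)$ is symmetric in $x,y$, nondecreasing in $\omega$, and determined by the atoms in $B(x,t)$. It satisfies $0\le G(x,y,t)\le A_\infty(x,t)$ and
$$G(x,y,t)\le G(x',y',t')\qquad\text{if }t'\ge t+|x-x'|+|y-y'|.\tag{1}$$
Put $\bar b=2b(\infty)$. Let $q_0=q$ for animals with $q<\infty$, and $q_0=0$ in the other models.

**Profiles.** A *profile* is a continuous, concave, even function $g:B(0,1)\to[0,\infty)$. It represents a bound on the mass gathered per unit length at velocity $v$. For $|v|\le t$ write $g(v,t)=tg(v/t)$, with $g(0,0)=0$. This extension is concave, superadditive and nondecreasing in $t$. Also $g(\theta v)\ge g(v)$ for $0\le\theta\le1$.

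For an open axis-parallel cube $Q$ of side $R$, let $E(Q,g,\varepsilon)$ be the event that
$$G(x,y,t)\le g(y-x,t)+\varepsilon R\qquad\text{whenever } |y-x|\le t\text{ and }B(x,t)\subset Q .$$
By (1) it suffices to check rational triples. The event is decreasing and depends only on the atoms in $Q$. The *cost* of $g$ is
$$c(g)=\sup_{\varepsilon>0}\ \limsup_{R\to\infty}-R^{-d}\log\mathbb P\big(E((0,R)^d,g,\varepsilon)\big).$$
Harris's inequality gives $c(g\wedge g')\le c(g)+c(g')$.

**Fields.** A *field* $g=(g_x)_{x\in\mathbb R^d}$ is a profile-valued map that takes finitely many values and is constant on the cubes $s(k+[0,1)^d)$, $k\in\mathbb Z^d$, for some $s>0$.

When $q=\infty$, and only then, some cubes may be declared *void*. A void cube has profile $0$, and on it we read $c(g_x)$ as $\nu((0,\infty))$. Such cubes represent regions without atoms, where an animal with $q=\infty$ cannot branch.

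The cost of a field is $\mathcal C(g)=\int c(g_x)\,dx$.

**Networks.** A *curve* is a 1-Lipschitz map $\gamma:[0,T]\to\mathbb R^d$. Its *duration* is $T$ and its *reward* is $\int_0^Tg_{\gamma(t)}(\gamma'(t))\,dt$.

An $(x,y)$-*network* is a curve from $x$ to $y$. In the animal models it may also be a *tripod*: three curves, called legs, starting from a common centre outside the void cubes and ending respectively at $x$, at $y$, and anywhere. The durations and rewards of the legs are added.

Let $V_g(x,y,T)$ be the supremum of the rewards of $(x,y)$-networks of duration at most $T$. The *admissible* networks are the $(0,z)$-networks in the two-anchor case, and all $(0,y)$-networks in the one-anchor case. Let $V_T(g)$ be the supremum of the rewards of admissible networks of duration at most $T$. We shall prove that $I=\Phi$, where
$$\boxed{\ \Phi(\zeta)=\inf\{\mathcal C(g):\ g\text{ a field with }V_1(g)\le\zeta\}.\ }\tag{2}$$

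We record three elementary facts.

* **Dilation.** The field $g^\theta_x=g_{x/\theta}$ satisfies $\mathcal C(g^\theta)=\theta^d\mathcal C(g)$ and $V_{g^\theta}(\theta x,\theta y,\theta T)=\theta V_g(x,y,T)$.
* **Slowing down.** Running a network $\theta\ge1$ times more slowly multiplies its reward by at least $\theta$. Hence
$$\text{an admissible network of duration }T\le1\text{ has reward at most }T\,V_1(g).\tag{3}$$
* **With one anchor, curves suffice.** Given a tripod, go from $0$ to its centre. Then follow the second or third leg to a point maximizing $g_x(0)$ over these two legs, and wait there. No reward is lost.

**Lemma 4.** *Fix $a\in(0,\infty]$ and $M,\varepsilon>0$. For every $\ell$ there is a decreasing event, with probability bounded away from zero uniformly in $\ell$, on which*
$$A_a(\ell x,\ell t)\le(2b(a)t+\varepsilon)\ell\qquad\text{for all }|x|\le M,\ 0\le t\le M.$$
*Consequently the constant profiles satisfy $c(\bar b)=0$ and $c(\kappa)<\infty$ for all $\kappa>0$, and $\Phi$ is finite on $(0,\infty)$.*

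*Proof.* We have $A_a(x,t)\le A_a(x',t+|x-x'|)$. So it suffices to impose $A_a(\ell x',\ell t')\le2b(a)t'\ell$ on a finite set of pairs $(x',t')$ that does not depend on $\ell$. Each of these events has probability at least $1/2$ by Markov's inequality, and Harris's inequality applies.

Taking $a=\infty$ gives $c(\bar b)=0$. Taking $a$ with $2b(a)\le\kappa$, and also requiring the cube to contain no mass larger than $a$, gives $c(\kappa)\le\nu((a,\infty))$. Finally, the field equal to $\zeta$ on $[-2,2)^d$ and to $\bar b$ elsewhere shows that $\Phi(\zeta)<\infty$. ∎

**Lemma 5.** *Fix $M,\delta>0$. For all small enough $\eta>0$, every field $g\le M$ satisfies $V_{1+\eta}(g)\le V_{1-\eta}(g)+\delta$.*

*Proof.* With one anchor, truncate the curve. With two anchors, consider a network of duration $1+\eta$. If it has a third leg of duration at least $2\eta$, shorten that leg by $2\eta$ and we are done. Otherwise delete the third leg, if any. This loses at most $2\eta M$ and leaves a curve from $0$ to $z$ of duration in $[1-\eta,1+\eta]$.

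Fix $h\in(0,1/2)$ with $hM\le\delta/2$. For small $\eta$, every such curve has a time interval of length $h$ over which its displacement is at most $h-2\eta$. Indeed, otherwise Arzelà–Ascoli gives a curve of duration $1$ from $0$ to $z$ that is a unit-speed segment on every interval of length $h$. It is then a unit-speed segment on $[0,1]$, contradicting $|z|<1$.

Replace that part of the curve by its chord, run in time $h-2\eta$. This loses at most $hM$. ∎

Let $\underline I(\zeta)$ and $\overline I(\zeta)$ be the lower and upper limits of $-\ell^{-d}\log\mathbb P(X_\ell\le\zeta\ell)$. We use the rescaled variables
$$D(x,y,t)=\ell^{-1}G(\ell x,\ell y,\ell t).$$

## 3. From local bounds to global bounds

**Lemma 6.** *Let $g$ be a field, $r>0$, $\Delta\ge0$ and $|x_0-y_0|\le T$. Suppose that no atom in $B(x_0,T)$ lies in a void cube, and that*
$$G(x,y,t)\le g_w(y-x,t)+\Delta\tag{4}$$
*whenever $x\in B(x_0,T)$, $|y-x|\le t\le2r$ and $|w-x|\le2r$. Then*
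$$G(x_0,y_0,T)\le V_g(x_0,y_0,T)+(3+T/r)(\Delta+q_0).$$

*Proof.* Average (4) over $w\in[x,y]$. This shows that $G(x,y,t)$ is at most $\Delta$ plus the reward of the chord $[x,y]$ run at constant speed in time $t$. For paths, cut a competitor into at most $1+T/r$ subpaths of length at most $2r$, and concatenate their chords.

For animals, take a nonempty competitor of finite score, with vertex set $S$. Replace it by a spanning tree. Attach each of $x_0,y_0$ that is not in $S$ as a new leaf to a nearest point of $S$. Regard the result as an abstract metric tree $\mathcal T$ of length at most $T$.

Let $v^*$ maximize $g_v(0)$ over $v\in S$, and let $w_0$ be the median of $x_0,y_0,v^*$ in $\mathcal T$. Then $w_0\in S$. If $q=\infty$, it is an atom, so it lies in no void cube. Split $\mathcal T$ at $w_0$ into three possibly trivial subtrees, containing respectively the arcs from $w_0$ to $x_0$, $y_0$ and $v^*$.

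Any tree of length greater than $2r$ splits at a point into two subtrees, one of length in $[r,2r]$. To see this, root the tree and take a deepest point whose descendants have total length at least $r$. Each branch below that point has length at most $r$, so some union of these branches will do.

Repeating this cuts our three subtrees into at most $3+T/r$ pieces, each of length at most $2r$. Give a piece $P$ the score of $S\cap P$. Each split duplicates at most one vertex. Hence the original score is at most the sum of the scores of the pieces plus $(3+T/r)q_0$.

Suppose that $P$, of length $|P|$, meets one of the three arcs in a nondegenerate subarc with ends $x,y$. If $S\cap P$ is empty, its score is $0$. Otherwise this subarc meets $S$, and $S\cap P$ spans a connected subgraph. The parts of the subarc before its first point of $S$ and after its last one are not in this subgraph. So the subgraph is an $(x,y,|P|)$-competitor. In both cases the score of $P$ is at most $\Delta$ plus the reward of the chord $[x,y]$ run in time $|P|$. These chords form a tripod with centre $w_0$ and ends $x_0,y_0,v^*$.

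Any other piece either has score $0$ or contains some $v\in S$. In the second case its score is at most
$$G(v,v,|P|)\le|P|\,g_{v^*}(0)+\Delta.$$
Account for it by waiting for time $|P|$ at $v^*$. The resulting tripod has duration at most $T$. ∎

The first consequence bounds the cost of a profile using a single finite cube.

**Lemma 7.** *Let $\kappa\in(0,1)$ and $\varepsilon=\kappa^2/10$. For every profile $g$ and every open cube $Q$ of side $R>q_0/\varepsilon$,*
$$\mathbb P(E(Q,g,\varepsilon))\le\exp\big(-(1-\kappa)^dR^d\,c(g+\kappa)\big).$$

*Proof.* Put $r=\kappa R/5$. Every ball of radius $2r$ lies in a translate of $Q$ by a vector of $(1-\kappa)R\mathbb Z^d$. Impose the translated event $E(\cdot,g,\varepsilon)$ on every such translate that meets $(0,N)^d$. As $N\to\infty$, there are $(1+o(1))N^d((1-\kappa)R)^{-d}$ of them.

For the constant field $g$, Jensen's inequality and evenness give $V_g(x,y,T)\le g(y-x,T)$. Since $\varepsilon R+q_0\le\kappa r$, Lemma 6 yields
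$$G(x,y,T)\le g(y-x,T)+\kappa T+3\kappa r\qquad\text{whenever }B(x,T)\subset(0,N)^d.$$
So $E((0,N)^d,g+\kappa,\varepsilon')$ holds for any fixed $\varepsilon'>0$ and all large $N$. Harris's inequality concludes the proof. ∎

**Proposition 8.** *Fix a field $g$ and $M,\delta>0$. For all large $\ell$, with probability at least $\exp(-(\mathcal C(g)+\delta)\ell^d)$,*
$$D(x,y,T)\le V_g(x,y,T)+\delta\qquad\text{for all }|x|\le M,\ |x-y|\le T\le1 .$$

*Proof.* We may assume $\mathcal C(g)<\infty$. Let $s$ be the mesh of $g$, and take $\rho\in(0,1/2)$ and $\varepsilon>0$. For each grid cube $Q$ meeting $B(0,M+2)$, let $Q^+$ be the concentric open cube of side $s+10\rho$. If $Q$ is void, require $\ell Q^+$ to contain no atom. Otherwise impose $E(\ell Q^+,g_Q,\varepsilon)$. By Harris's inequality, all these events hold with probability at least
$$\exp\big(-[(1+10\rho/s)^d\,\mathcal C(g)+o(1)]\ell^d\big).$$

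Put $r=\rho\ell$. If $w\in\ell Q$ and $|x-w|\le2r$, then $B(x,2r)\subset\ell Q^+$. So Lemma 6 applies to the dilated field $g^\ell$ with $\Delta=\varepsilon(s+10\rho)\ell$, and gives
$$D(x,y,T)\le V_g(x,y,T)+(3+1/\rho)\big(\varepsilon(s+10\rho)+q_0/\ell\big).$$
Choose $\rho$ small, and then $\varepsilon$ small. ∎

Applying this to fields with $V_1(g)<\zeta$, we obtain
$$\overline I(\zeta)\le\Phi(\zeta-)<\infty.\tag{5}$$

## 4. Superadditivity after deleting few atoms

**Lemma 9.** *Fix $\zeta>0$ and $\varepsilon\in(0,1]$. For large $\ell$ there is an event $F\subset\{X_\ell\le\zeta\ell\}$ with*
$$\mathbb P(F)\ge e^{-O(\ell\log\ell)}\,\mathbb P(X_\ell\le\zeta\ell)$$
*on which the following inequalities hold. They hold for all points in $B(0,5)$ and all $t,t_i\le5$ for which the left sides are defined.*

*(a) $D(x,y,t)\le\bar bt+\varepsilon$.*

*(b) $D(x,w,t_1)+D(w,y,t_2)\le D(x,y,t_1+t_2+\varepsilon)+\varepsilon$.*

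*(c) In the animal models, provided that $\ell w$ is an atom when $q=\infty$,*
$$D(x,w,t_1)+D(w,y,t_2)+D(w,y',t_3)\le D(x,y,t_1+t_2+t_3+\varepsilon)+\varepsilon .$$

*Proof.* Put $h=\varepsilon/10$ and choose $a>0$ with $12\,b(a)\le h/2$. By Lemma 4 and Harris's inequality, there is a decreasing event $E\subset\{X_\ell\le\zeta\ell\}$, with probability at least a constant times $\mathbb P(X_\ell\le\zeta\ell)$, on which
$$A_\infty(\ell x,\ell t)\le(\bar bt+h)\ell,\qquad A_a(\ell x,\ell t)\le h\ell\qquad(|x|\le6,\ t\le6).\tag{6}$$
In particular (a) holds on $E$. Call an atom *heavy* if it lies in $B(0,12\ell)$ and has mass greater than $a$. On $E$, a competitor in the range of (6) contains at most $K\ell$ heavy atoms, where $K=(6\bar b+1)/a$.

By (1), there is a finite set $\Gamma$ of triples in the range of (6), independent of $\ell$, with the following property. For every triple $(x,y,t)$ in the range of the lemma, some $(x',y',t')\in\Gamma$ satisfies, in every configuration,
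$$D(x,y,t)\le D(x',y',t')\le D(x,y,t+h).$$
Call a configuration *stable* if no deletion of at most $2K\ell$ heavy atoms lowers $\sum_\Gamma D$ by more than $h$. Let $F$ be the set of stable configurations in $E$.

*Probability of $F$.* On $E$ we have $0\le\sum_\Gamma D\le|\Gamma|(6\bar b+1)$. Starting from any configuration in $E$, perform deletions that violate stability for as long as possible. The process stays in $E$ and stops after a bounded number of steps. So it reaches $F$ after deleting at most $N=O(\ell)$ heavy atoms.

Let $\mu=O(\ell^d)$ be the mean number of heavy atoms. The Mecke equation gives
$$\mathbb P(E)\le\mathbb E\sum_{Z\text{ heavy},\ |Z|\le N}\mathbf 1_F(\omega\setminus Z)=\mathbb P(F)\sum_{j=0}^N\frac{\mu^j}{j!}\le(1+\mu)^N\,\mathbb P(F),$$
as required.

*Proof of (b) and (c).* If $\omega\in F$ and $Z$ is a set of at most $2K\ell$ heavy atoms, stability gives
$$D^{\omega\setminus Z}(x,y,t+h)\ge D^\omega(x,y,t)-h.\tag{7}$$
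Choose competitors for the two or three terms on the left side one after another. Choose each in the configuration obtained by deleting the heavy atoms of the previous ones. By (7), with extra length $h\ell$, each can be chosen with score at least $\ell$ times the corresponding term, minus $2h\ell$.

No heavy atom is counted twice, and restoring deleted atoms can only lower penalties. By (6), the other atoms contribute at most $h\ell$ to each competitor. So the union of the vertex sets has score in $\omega$ at least $\ell$ times the left side, minus $9h\ell$.

It remains to connect the competitors. In (b), concatenate the paths, or join the two animals by an edge between their vertices nearest to $\ell w$. In (c), add the vertex $\ell w$, at penalty at most $q_0\le h\ell$, and join it to a nearest vertex of each nonempty animal. If an animal is empty, its length allowance covers the distance between its two anchors. In every case we obtain a competitor for the right side. ∎

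## 5. Extracting a field

**Proposition 10.** *For all $\zeta,\delta>0$ there is a field $g\le\bar b+1$ with $V_1(g)\le\zeta+\delta$ and $\mathcal C(g)\le\underline I(\zeta)+\delta$.*

*Proof.* Write $\underline I=\underline I(\zeta)$, which is finite by (5). Fix $\kappa\in(0,1)$ and put $\varepsilon=\kappa^2/10$. By Lemma 5, fix $\eta\in(0,1/100)$ such that
$$V_1(g)\le V_{1-20\eta}(g)+\kappa\qquad\text{for all fields }g\le\bar b+1.\tag{8}$$
Since $\ell\log\ell=o(\ell^d)$, there are $\ell_k\to\infty$ and events $F_k$, given by Lemma 9 at scale $\ell_k$ with error $1/k$, such that
$$\mathbb P(F_k)\ge\exp\big(-(\underline I+1/k)\ell_k^d\big).\tag{9}$$

**Step 1: averaging in the length variable.** Let $\mathcal O\subset B(0,1)$ be a finite $\eta$-net of that ball, and let $\phi$ be a smooth probability density supported in $[0,\eta]$. For $o\in\mathcal O$, put $W_o(x,\tau)=D(o,x,\tau)$ if $\tau\ge|x-o|$, and $W_o(x,\tau)=0$ otherwise. Define
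$$u^\omega_o(x,\tau)=\int\phi(\sigma)\,W_o(x,\tau+\sigma)\,d\sigma,\qquad (x,\tau)\in B(0,3)\times[0,3].$$
By (1), $W_o$ is *monotone*, meaning that $W_o(x,\tau)\le W_o(y,\tau+t)$ whenever $|y-x|\le t$. The same holds for $u_o^\omega$.

On $F_k$ we have $0\le W_o\le4\bar b+1$ for $\tau\le4$. If $h=|x-x'|\le1/2$, monotonicity gives
$$|W_o(x',\tau)-W_o(x,\tau)|\le W_o(x,\tau+h)-W_o(x,\tau-h).$$
The integral of the right side over $\tau\le3+\eta$ is at most $2h(4\bar b+1)$. Integrating against $\phi$ and $\phi'$ shows that $u^\omega_o$ and $\partial_\tau u^\omega_o$ are Lipschitz in $x$. They are Lipschitz in $\tau$ because $\phi$ is smooth. So on $F_k$ both are bounded by $L$ and $L$-Lipschitz, for a constant $L$ independent of $k$ and $\omega$.

Integrating Lemma 9(b) against $\phi$ gives, on $F_k$ with $k\ge2$,
$$D(x,y,t)\le u_o^\omega(y,\tau+t)-u_o^\omega(x,\tau)+(L+1)/k\tag{10}$$
whenever $x,y\in B(0,2)$, $|y-x|\le t\le1/2$ and $|x-o|\le\tau\le2$.

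**Step 2: a deterministic function and its linearization.** The families $(u_o)_{o\in\mathcal O}$ of nonnegative monotone functions satisfying the above bounds on $u_o$ and $\partial_\tau u_o$ form a compact set for the uniform norm. This set contains a family $u$ such that
$$\liminf_{k\to\infty}-\ell_k^{-d}\log\mathbb P\big(F_k\cap\{\|u^\omega-u\|_\infty<\rho\}\big)\le\underline I\qquad\text{for every }\rho>0.\tag{11}$$
Otherwise a finite cover and a union bound would contradict (9).

By Rademacher's theorem, for almost every $w\in B(0,2)$, each $u_o(\cdot,\tau)$ with $\tau$ rational is differentiable at $w$. The quotients $(u_o(w+v,\tau)-u_o(w,\tau))/|v|$ are $L$-Lipschitz in $\tau$, because $\partial_\tau u_o$ is $L$-Lipschitz. Hence differentiability at $w$ holds for all $\tau\in[0,2]$, uniformly in $\tau$.

By Egorov's theorem it is also uniform over $w$ in a set $\mathcal K\subset B(0,2)$ with $c(\kappa)\,|B(0,2)\setminus \mathcal K|\le\kappa$. For $w\in \mathcal K$ put
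$$\Lambda_{w,o,\tau}(v,t)=\nabla_xu_o(w,\tau)\cdot v+\partial_\tau u_o(w,\tau)\,t .$$
By monotonicity, $\Lambda_{w,o,\tau}(v,t)\ge0$ when $|v|\le t$.

Fix $s>0$, with $3\sqrt d\,s\le\eta$, so small that
$$\big|u_o(y,\tau+t)-u_o(x,\tau)-\Lambda_{w,o,\tau}(y-x,t)\big|\le\varepsilon s/2\tag{12}$$
for all $w\in \mathcal K$, $o\in\mathcal O$, $\tau\in[0,2]$, $t\in[0,s]$ and $x,y\in B(w,3\sqrt d\,s)$.

**Step 3: the field.** Let $\mathcal Q$ be the set of cubes of the grid of mesh $s$ that meet $B(0,1)$. By (11), we can fix $k$ and $\ell=\ell_k$ with $(L+1)/k\le\varepsilon s/4$ and $\ell s>q_0/\varepsilon$, and an event
$$F\subset F_k\cap\{\|u^\omega-u\|_\infty<\varepsilon s/8\},\qquad\mathbb P(F)\ge e^{-(\underline I+\kappa)\ell^d},$$
on which the set of $Q\in\mathcal Q$ such that $\ell Q$ has no atom is deterministic. The last requirement costs only a factor $2^{-|\mathcal Q|}$ in probability. If $q=\infty$, declare these empty cubes void.

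Call a non-void cube $Q\in\mathcal Q$ *good* if it meets $\mathcal K$, and *bad* otherwise. For good $Q$, choose $w_Q\in Q\cap \mathcal K$ and set
$$g^0_Q(v)=\bar b\wedge\inf\big\{\Lambda_{w_Q,o,\tau}(\pm v,1):\ o\in\mathcal O,\ |w_Q-o|+\eta\le\tau\le2\big\},$$
where the infimum includes both signs. This function is nonnegative, even, concave and Lipschitz, so it is a profile. Put $g^0_Q=0$ on bad and void cubes.

Let $g=g^0+\kappa$ on good and bad cubes, and $g=\bar b$ on cubes outside $\mathcal Q$. Then $g\le\bar b+1$.

**Step 4: its cost.** Let $Q$ be good, $x,y\in Q$ and $|y-x|\le t\le s$. For each pair $(o,\tau)$ in the definition of $g_Q^0$, (10) and (12) give, on $F$,
$$D(x,y,t)\le\Lambda_{w_Q,o,\tau}(y-x,t)+\varepsilon s.$$
The same holds with $x$ and $y$ exchanged, and $D(x,y,t)\le\bar bt+\varepsilon s$ by Lemma 9(a). Hence $F\subset E(\ell Q^\circ,g_Q^0,\varepsilon)$.

Disjoint cubes are independent, so Lemma 7 gives
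$$\underline I+\kappa\ge(1-\kappa)^ds^d\sum_{Q\text{ good}}c(g_Q)+s^d\sum_{Q\text{ void}}\nu((0,\infty)).$$
The bad cubes lie in $B(0,2)\setminus \mathcal K$, so together they cost at most $\kappa$. Since $c(\bar b)=0$,
$$\mathcal C(g)\le(1-\kappa)^{-d}(\underline I+\kappa)+\kappa.\tag{13}$$

**Step 5: its value.** Fix any $\omega\in F$. We claim that every curve $\gamma$ in $B(0,1)$ of duration $T\le1$ satisfies
$$\int_0^Tg^0_{\gamma}(\gamma')\,dt\le D(\gamma(0),\gamma(T),T+5\eta)+4\varepsilon.\tag{14}$$
Choose $o\in\mathcal O$ within $\eta$ of $\gamma(0)$. Split $[0,T]$ into at most $2/s$ intervals $[t_j,t_{j+1}]$ of length at most $s$. Put $x_j=\gamma(t_j)$ and $\tau_j=t_j+3\eta$. We first show that
$$\int_{t_j}^{t_{j+1}}g^0_\gamma(\gamma')\,dt\le u_o(x_{j+1},\tau_{j+1})-u_o(x_j,\tau_j)+\tfrac32\varepsilon s.\tag{15}$$

If $\gamma$ visits no good cube during this interval, the left side is $0$ and (15) follows from monotonicity.

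Otherwise fix a good cube $Q$ that it visits, and write $\Lambda=\Lambda_{w_Q,o,\tau_j}$. Let $Q'$ be any good cube visited during the interval. Then $|w_{Q'}-x_j|\le(1+\sqrt d)s\le\eta$, so $|w_{Q'}-o|+\eta\le\tau_j$. Apply (12) at both $w_Q$ and $w_{Q'}$, with $x=x_j$, $y=x_j+sv$ and $t=s$. For $|v|\le1$ this gives
$$g^0_{Q'}(v)\le\Lambda_{w_{Q'},o,\tau_j}(v,1)\le\Lambda(v,1)+\varepsilon .$$
The bound $g^0\le\Lambda(\cdot,1)+\varepsilon$ also holds on bad and void cubes, since $\Lambda(v,1)\ge0$. Integrating it and using (12) once more proves (15).

Summing (15), the left side of (14) is at most
$$u_o(\gamma(T),T+3\eta)+3\varepsilon\le u^\omega_o(\gamma(T),T+3\eta)+4\varepsilon\le D(o,\gamma(T),T+4\eta)+4\varepsilon .$$
Now (1) gives (14).

Consider an admissible $(0,y)$-network of duration at most $1-20\eta$. It lies in $B(0,1)$, and $D(0,y,1)\le\zeta$ because $\omega\in F$. If it is a curve, (14) bounds its $g$-reward by $\zeta+4\varepsilon+\kappa$.

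If it is a tripod, apply (14) to each leg and then use Lemma 9(c). When $q=\infty$, first use (1) to move the centre to a point $w$ of its non-void cube such that $\ell w$ is an atom. This adds at most $\eta$ to each of the three lengths. The total length is at most $1-20\eta+18\eta+1/k\le1$. So the $g$-reward is at most
$$\zeta+1/k+12\varepsilon+\kappa\le\zeta+3\kappa.$$

By (8), $V_1(g)\le\zeta+4\kappa$. Together with (13), this proves the proposition when $\kappa$ is small. ∎

Combining Proposition 10 with (5), we have
$$\Phi(\zeta+)\le\underline I(\zeta)\le\overline I(\zeta)\le\Phi(\zeta-).\tag{16}$$

## 6. Continuity

It remains to show that $\Phi$ has no jumps. The next lemma says that, at cost $O(\delta)$, one can force a fraction of about $\delta$ of every displacement to be made with almost no reward.

**Lemma 11.** *For $\kappa\in(0,1)$ there is $C_\kappa<\infty$ with the following property. For every profile $g$ and every $\delta\in(0,1/2)$,*
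$$\tilde g(v)=g\big((1-\delta)v,\ 1-(1-\kappa)\delta|v|\big)+\kappa\delta$$
*is a profile, and $c(\tilde g)\le c(g)+C_\kappa\delta$.*

*Proof.* The second argument of $g$ exceeds the norm of the first by at least $\kappa\delta$, so $\tilde g$ is well defined. It is concave because $g(v,t)$ is concave and nondecreasing in $t$. Thus it is a profile.

Let $\mathcal N$ be a finite $\kappa/8$-net of the unit sphere. For $h\in(0,1)$ and $n\in\mathcal N$, define the walls
$$\mathcal W_n=\{x:\ x\cdot n\in h\mathbb Z+[0,\delta h]\}.$$
Cover their intersections with $[0,1)^d$ by cubes of a fine subdivision of $[0,1)^d$, with total volume at most $C_d|\mathcal N|\delta$. Let $f$ be the field equal to $g\wedge(\kappa^2/8)$ on these cubes, to $g$ on the rest of $[0,1)^d$, and to $\bar b$ elsewhere. Then
$$\mathcal C(f)\le c(g)+C_\kappa\delta,\qquad C_\kappa=C_d|\mathcal N|\,c(\kappa^2/8).$$
We shall prove that
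$$V_f(x,y,T)\le\tilde g(y-x,T)+\frac{2\max g}{\kappa\delta}\,h\qquad\text{whenever }B(x,T)\subset(0,1)^d.\tag{17}$$
Since $h$ is arbitrarily small, Proposition 8 then gives the bound on $c(\tilde g)$.

We may assume $T>0$. Put $v=(y-x)/T$. Take a linear function $(v',t')\mapsto\lambda t'-p\cdot v'$ that dominates $g(v',t')$ and equals it at $((1-\delta)v,\,1-(1-\kappa)\delta|v|)$. Since $g\ge0$, we have $|p|\le\lambda$. Evaluating at the contact point gives $\lambda\le\max g/(\kappa\delta)$.

We next find $n\in\mathcal N$ and $\sigma\in[0,2\lambda]$ such that $p'=p+\sigma n$ satisfies
$$g(v')\wedge\frac{\kappa^2}{8}\le\lambda-p'\cdot v'\quad(|v'|\le1),\qquad p'\cdot v\ge(1-\kappa)\lambda|v|-\kappa.\tag{18}$$
If $\lambda\le\kappa/2$, then $\sigma=0$ works. Otherwise write $v=|v|e$ with $|e|=1$, and put $p^*=(1-\kappa/2)\lambda e$ and $\sigma=|p^*-p|$. Choose $n$ so that $|p'-p^*|\le\kappa\lambda/4$. Then $\lambda-|p'|\ge\kappa\lambda/4\ge\kappa^2/8$ and $p'\cdot v\ge(1-\kappa)\lambda|v|$. This proves (18).

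Define
$$\psi(x)=p\cdot x+\sigma\int_0^{x\cdot n}\mathbf 1_{h\mathbb Z+[0,\delta h]}(t)\,dt.$$
Along a curve $\gamma$, for almost every time, $(\psi\circ\gamma)'$ equals $p'\cdot\gamma'$ when $\gamma\in\mathcal W_n$ and $p\cdot\gamma'$ otherwise. Hence, inside the unit cube,
$$f_\gamma(\gamma')\le\lambda-(\psi\circ\gamma)'.$$
Apply this to the part of a network that runs from $x$ to $y$. The third leg of a tripod earns at rate at most $g(0)\le\lambda$. Therefore
$$V_f(x,y,T)\le\lambda T-\psi(y)+\psi(x)\le T\big[\lambda-(1-\delta)p\cdot v-\delta p'\cdot v\big]+2\lambda h .$$
By (18) and the choice of the contact point, the bracket is at most $\tilde g(v)$. This proves (17). ∎

**Proposition 12.** *$\Phi$ is continuous on $(0,\infty)$.*

*Proof.* Fix $\zeta_0>0$, $\rho\in(0,1)$ and $\delta\in(0,1/2)$. Put
$$\kappa=\frac{\rho\,\zeta_0}{2(1+\zeta_0)},\qquad U_\rho=\{x:|x|+|x-z|\le\beta+2\rho\}.$$
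As $\rho\to0$, the set $U_\rho$ shrinks to the segment $[0,z]$, so $|U_\rho|\to0$.

Choose $\zeta>\zeta_0$ with $\zeta(1-\delta\rho/2)<\zeta_0$, and let $g$ be any field with $V_1(g)\le\zeta$. After refining its grid sufficiently, build a field $f$ as follows.

1. Replace $g_Q$ by $\tilde g_Q$ on each non-void cube meeting $B(0,1)$.
2. Dilate the field by $(1-\delta)^{-1}$.
3. Take the minimum with $\zeta_0/2$ on each non-void cube meeting $U_\rho$.

By Lemma 11,
$$\mathcal C(f)\le(1-\delta)^{-d}\big(\mathcal C(g)+4^dC_\kappa\delta\big)+2|U_\rho|\,c(\zeta_0/2).\tag{19}$$

We claim that $V_1(f)<\zeta_0$. Consider an admissible network for $f$ with duration $1$, total arc length $\mathcal L\le1$ and reward $\mathcal R$.

Suppose first that $\mathcal L\le\beta+\rho$. Then the network lies in $U_\rho$. This is clear with one anchor. With two anchors, a third leg has arc length at most $\rho$, so every point $x$ of the network satisfies $|x|+|x-z|\le\mathcal L+\rho$. Hence $\mathcal R\le\zeta_0/2$.

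Suppose now that $\mathcal L>\beta+\rho$. Shrink space by the factor $1-\delta$, and change time along each curve by
$$d\tau=\big(1-(1-\kappa)\delta|\gamma'(t)|\big)\,dt.$$
The new curves are 1-Lipschitz, and the centre of a tripod is not void for $g$. By the definition of $\tilde g$, their total $g$-reward is at least $\mathcal R-\kappa\delta$. With two anchors, append the unit-speed segment from $(1-\delta)z$ to $z$.

We obtain an admissible network for $g$ of duration
$$1-(1-\kappa)\delta\mathcal L+\delta\beta\le1-\delta(\rho-\kappa).$$
By (3) and the choice of $\kappa$,
$$\mathcal R\le\zeta(1-\delta\rho)+\kappa\delta(1+\zeta)\le\zeta(1-\delta\rho/2).$$
This proves the claim.

Take the infimum over $g$ in (19), and use $\Phi(\zeta)\le\Phi(\zeta_0+)$. We get
$$\Phi(\zeta_0-)\le(1-\delta)^{-d}\big(\Phi(\zeta_0+)+4^dC_\kappa\delta\big)+2|U_\rho|\,c(\zeta_0/2).$$
Let $\delta\to0$ and then $\rho\to0$. Since $\Phi$ is nonincreasing, it is continuous at $\zeta_0$. ∎

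## 7. Proofs of the main results

**Proof of Theorem 1.** By (16) and Proposition 12, the limit exists, equals $\Phi$, and is finite and continuous.

For strict monotonicity, let $\zeta<\zeta'$. Proposition 10 gives, for every $\delta>0$, a field $g\le\bar b+1$ with $V_1(g)\le(\zeta+\zeta')/2$ and $\mathcal C(g)\le I(\zeta)+\delta$. By Lemma 5 there is $\eta>0$, independent of $g$ and $\delta$, such that $V_{1+2\eta}(g)\le\zeta'$.

The field $f=g^{1/(1+\eta)}$ satisfies $V_1(f)\le V_{1+2\eta}(g)$. Indeed, dilate a network by $1+\eta$ and, with two anchors, append the segment from $(1+\eta)z$ to $z$. Letting $\delta\to0$ gives
$$I(\zeta')\le(1+\eta)^{-d}I(\zeta).$$

Finally assume (M). The law of large numbers and continuity give $I=0$ on $[\mathbf G(\beta),\infty)$. Positivity below $\mathbf G(\beta)$ is [V1, Theorem 1.5], except for two anchors with $z=0$. That case follows from the continuity of $\mathbf G$ and the inequality $G(0,0,(1+|z'|)\ell)\ge G(0,\ell z',\ell)$, applied with a small $z'\ne0$. ∎

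**Proof of Corollary 2.** Let $X^M_\ell$ be computed from the atoms of mass at most $M$. For small $a$, the bound of [GM] gives
$$b(M)\le b(a)+C_dM\,\nu((a,\infty))^{1/d}<\infty.$$
So $\nu|_{(0,M]}$ satisfies (H), and $X_\ell^M$ has a finite continuous rate function $I_M$. Requiring $B(0,\ell)$ to contain no larger mass gives
$$e^{-\nu((M,\infty))\,|B(0,1)|\,\ell^d}\ \mathbb P(X_\ell^M\le\zeta\ell)\le\mathbb P(X_\ell\le\zeta\ell)\le\mathbb P(X^M_\ell\le\zeta\ell).$$
Since $\nu((M,\infty))\to0$, the limit $I$ exists and is the uniform limit of the $I_M$. ∎

**Proof of Theorem 3.** For finite $\nu$ this is [V1, Theorem 1.6]. For infinite $\nu$ the atoms are dense, and the penalized and unpenalized variables agree almost surely [V1, §4.3]. So we may assume that there is no penalty.

Let $Y^a_\ell$ be computed from the atoms of mass greater than $a$, and let $J_a$ be its rate function, given by the finite case. Then
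$$Y_\ell^a\le X_\ell\le Y^a_\ell+A_a(0,\ell).$$
As $a\downarrow0$, $J_a$ decreases to a finite, convex, nondecreasing function $J$. Such a function is continuous on $[0,1)\times(0,\infty)$.

Put $\mu=\mathbb EA_a(0,\ell)\le b(a)\ell$. By [V1, Proposition 4.5], for $y>\mu$,
$$\mathbb P(A_a(0,\ell)\ge y)\le\exp\big(-[\,y\log(y/\mu)-y+\mu\,]/a\big).$$
Fix $\varepsilon\in(0,\zeta)$, and take $a$ with $b(a)\le e^{-2}\varepsilon$. Then $\mathbb P(A_a(0,\ell)\ge\varepsilon\ell)\le e^{-\varepsilon\ell/a}$. So the lower and upper limits of $-\ell^{-1}\log\mathbb P(X_\ell\ge\zeta\ell)$ lie between
$$\min\{J_a(\beta,\zeta-\varepsilon),\ \varepsilon/a\}\qquad\text{and}\qquad J_a(\beta,\zeta).$$
Letting $a\to0$ and then $\varepsilon\to0$ shows that the limit exists and equals $J(\beta,\zeta)$.

If $\zeta>\mathbf G(\beta)$, choose $\varepsilon<\zeta-\mathbf G(\beta)$. The displayed lower bound is then positive, because the limiting constant of $Y_\ell^a$ is at most $\mathbf G(\beta)$. For $\zeta\le\mathbf G(\beta)$, the law of large numbers and continuity give $J=0$. ∎
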